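\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Kb}{\mathring K}
\newcommand{\Cone}{\mathcal C^1}
\newcommand{\Haus}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\AG}{\mathcal{AG}}
\newcommand{\D}{\mathrm D}
\newcommand{\de}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\st}{st}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of the Cauchy-Crofton formula\\ on o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give elementary proofs of the Cauchy-Crofton and co-area formulae of
Fornasiero and Vasquez Rifo for definable sets in an o-minimal field. Both
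follow from an area formula, which is proved one variable at a time by Gaussian
elimination. No Lipschitz cell decomposition is needed, and neither is the
structure induced on the reals by the standard part.
\end{abstract}

\section{Introduction}

Fix an o-minimal expansion $K$ of a real closed field. Starting from the volume
of Berarducci and Otero \cite{bo}, Fornasiero and Vasquez Rifo \cite{fv}
constructed an $e$-dimensional Hausdorff measure on definable sets, and showed
that it satisfies the Cauchy-Crofton and co-area formulae. The Cauchy-Crofton
formula for curves had been obtained in \cite{evr}. We reprove both formulae in
full generality (Theorems \ref{thm:crofton} and~\ref{thm:coarea}), together with
the fact that the measure is well defined.

The method of \cite{fv} is to take standard parts and apply the real formulae.
Since the standard part may glue distinct sheets of a set together, the set is
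first cut into Lipschitz pieces, by means of the decomposition of Kurdyka and
Paw{\l}ucki \cite{kurdyka,pawlucki} and the Whitney arc property. One then shows
that the standard part preserves derivatives and intersection numbers almost
everywhere; this relies on the Baisalov-Poizat theorem \cite{bp} and
on~\cite{hpp}. The earlier proof by Ma\v{r}\'ikov\'a \cite{marikova} that volume
is invariant under diffeomorphisms of Jacobian $\pm1$ also goes through the
structure induced on~$\R$.

We count points in $K$ itself, and so need none of these steps, nor the real
formulae. Apart from the existence of the Berarducci-Otero volume, we use only
textbook o-minimality and integration. The heart of the matter is an area
formula for all definable maps with finite derivative (\S\ref{sec:lebesgue}). We
factor such a map into one that moves a single coordinate and one that fixes it.
Over $K$ the second factor may have an infinite derivative; but if the largest
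available pivot is chosen, its derivative is finite in the variables that it
moves, and this is all that an induction requires.

The ingredients have well-known sources. The factorization is that of the
classical proof of the change of variables theorem \cite[Theorem~3-13]{spivak},
and the passage from an area formula to the other two follows the real theory
\cite[\S3.2]{federer}. Integration over real points appears in
\cite[Lemma~4.1]{evr}. Choosing coordinates by a largest minor is a standard
device, used for curves in \cite[Theorem~3.3]{evr}. Our contribution is to
observe that, with pivoting, these suffice. The results of \cite{fv} on
$M$-cells and the Whitney arc property are neither used nor reproved here.

\section{Lebesgue measure and the area formula}\label{sec:lebesgue}

As in \cite{fv}, we take $K$ to be $\aleph_1$-saturated, and write $\Kb$ for its
ring of finite elements and $\st:\Kb\to\R$ for the standard part. A maximal
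subfield of $\Kb$ is mapped isomorphically onto $\R$ by~$\st$. We identify one
such subfield with~$\R$, and put $X(\R):=X\cap\R^n$ for $X\subseteq K^n$. By
saturation, a definable subset of $\Kb^n$ lies in $[-M,M]^n$ for some $M\in\N$.
A map has \emph{finite derivative} if its partial derivatives take values
in~$\Kb$.

From \cite{dries} we use $\Cone$ cell decomposition, uniform finiteness,
definable choice, dimension theory, and the mean value and inverse function
theorems. A property holds for \emph{generic} $y\in K^n$ if it holds outside a
definable set of dimension less than~$n$. For every definable map $f:Z\to K^n$,
\begin{equation}\label{eq:dim}
\dim f^{-1}(y)\le\dim Z-n\qquad\text{for generic }y,
\end{equation}
where a set of negative dimension is empty. To \emph{split} a definable subset
of $K^n$ is to partition it into finitely many definable sets and keep their
interiors. The part discarded has dimension less than~$n$.

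A \emph{box} is a product of bounded intervals with rational endpoints.

\begin{fact}[{\cite{bo}; see also \cite[Theorem~2.3]{evr}}]\label{fact:bo}
For every definable $X\subseteq\Kb^n$ and every real $\epsilon>0$, there are
finite unions of boxes $P\subseteq X\subseteq Q$ whose volumes differ by less
than~$\epsilon$.
\end{fact}

The Berarducci-Otero volume $\Leb^n(X)$ is by definition the real number
determined by these approximations. We write $\Leb^n$ also for the complete
measure that it generates. If $\dim X<n$, then $P$ has volume~$0$, so $X$ and
$X(\R)$ are negligible.

\begin{dfn}
A \emph{step function} is a real linear combination of indicator functions of
boxes. A function $\varphi:K^n\to\R$ is \emph{Riemann integrable} if there are
step functions $s\le\varphi\le t$ with $\int(t-s)$ arbitrarily small.
\end{dfn}

Such a $\varphi$ is $\Leb^n$-integrable, its restriction to $\R^n$ is Lebesgue
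integrable, and
\begin{equation}\label{eq:real}
\int\varphi\de\Leb^n=\int_{\R^n}\varphi(x)\de x,
\end{equation}
because both sides lie between $\int s$ and $\int t$.

\begin{lem}[Fubini]\label{lem:fubini}
Let $X\subseteq\Kb^n$ and $w:X\to\Kb$ be definable, and let $\varphi$ be
$\st\circ\,w$, extended by~$0$. Then $\varphi$ is Riemann integrable. If the
variables are divided into two groups $y,z$, then
$y\mapsto\int\varphi(y,z)\de z$ is Riemann integrable, with integral
$\int\varphi$.
\end{lem}

\begin{proof}
Indicator functions of definable subsets of $X$ are Riemann integrable by
Fact~\ref{fact:bo}. For each integer $N\ge1$, the finite sum
$\sigma:=\sum_j\frac jN\mathbf 1_{\{j\le Nw<j+1\}}$ satisfies
$\sigma\le\varphi\le\sigma+\frac1N\mathbf 1_X$. This gives the first assertion,
which applies also to each $\varphi(y,\cdot)$. For the second, integrate
$s\le\varphi\le t$ with respect to~$z$: the outer terms become step functions
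of~$y$, with the same integrals as before.
\end{proof}

We write $\int_Xw$ for $\int\varphi\de\Leb^n$. Given a definable map
$h:X\to\Kb^n$, let
\[
h_*w(y):=\sum_{x\in h^{-1}(y)}w(x)
\]
when the fibre is finite, and $h_*w(y):=0$ otherwise. By uniform finiteness,
$h_*w$ is definable and takes values in~$\Kb$. It vanishes outside~$h(X)$.

\begin{thm}[Area formula]\label{thm:area}
Let $U\subseteq\Kb^e$ be open, and let $h:U\to\Kb^e$ and $w:U\to\Kb$ be
definable. If $h$ is $\Cone$ with finite derivative, then
\[
\int_Uw\,\abs{\det\D h}=\int h_*w.
\]
\end{thm}

\begin{proof}
We are free to split $U$ and treat each piece separately: by \eqref{eq:dim}, the
generic fibre of $h$ is finite and misses the discarded set. Let $M\in\N$ bound
$\abs w$ and all $\abs{\partial_jh_i}$. We argue by induction on~$e$, the case
$e=0$ being trivial.

Let $e=1$, and fix a rational $\epsilon>0$. Split $U$ into intervals $I$ on
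which $h'$ has constant sign, and $w$ and $h'$ vary by at most~$\epsilon$. If
$h'=0$ on~$I$, then $I$ contributes nothing to either side. Otherwise $h$ is
strictly monotone on $I$ and, being bounded, extends continuously to the
endpoints. The mean value theorem gives $\xi\in I$ with
$\Leb^1(h(I))=\st\abs{h'(\xi)}\cdot\Leb^1(I)$. Hence both
\[
\int_Iw\,\abs{h'}\qquad\text{and}\qquad\int_{h(I)}w\circ(h|_I)^{-1}
\]
are within $2M\epsilon\,\Leb^1(I)$ of
$\st\bigl(w(\xi)\abs{h'(\xi)}\bigr)\Leb^1(I)$. Summing over~$I$, the two sides
of the formula differ by at most $4M\epsilon\,\Leb^1(U)$, and $\epsilon$ was
arbitrary.

Let $e>1$. After splitting $U$ and permuting the variables, we may assume that
\begin{equation}\label{eq:pivot}
\abs{\partial_jh_e}\le\abs{\partial_eh_e}\quad\text{on }U,\qquad j=1,\dots,e.
\end{equation}
Splitting again, we may assume that $U$ is an open cell on which $\partial_eh_e$
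has constant sign. If $\partial_eh_e=0$, then $h_e$ is constant by
\eqref{eq:pivot}, and both sides vanish. Otherwise, put
\[
g(x):=(x_1,\dots,x_{e-1},h_e(x)).
\]
Then $\det\D g=\partial_eh_e\ne0$, and $g$ is injective because the vertical
fibres of a cell are intervals. So $g$ is a diffeomorphism onto an open set
$V\subseteq\Kb^e$. The map $k:=h\circ g^{-1}$ has the form $k(u,s)=(k_s(u),s)$,
with $u\in K^{e-1}$ and $s\in K$. Differentiating $h=k\circ g$, we find
\[
(\partial_jk_i)\circ g=
\partial_jh_i-\frac{\partial_jh_e}{\partial_eh_e}\,\partial_eh_i,
\qquad i,j<e.
\]
By \eqref{eq:pivot} this is at most $2M$ in absolute value. Thus every $k_s$ has
finite derivative, and $\det\D k(u,s)=\det\D k_s(u)$ is finite. With
$v:=w\circ g^{-1}$, we have
\begin{align*}
\int_Uw\,\abs{\det\D h}
&=\int_U\bigl((v\,\abs{\det\D k})\circ g\bigr)\,\abs{\partial_eh_e}\\
&=\int_Vv\,\abs{\det\D k}\;=\;\int k_*v.
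\end{align*}
The first equality is the chain rule. The second is Lemma~\ref{lem:fubini}
together with the case $e=1$, applied to each map $t\mapsto h_e(u,t)$. The third
is Lemma~\ref{lem:fubini} together with the inductive hypothesis, applied to
each~$k_s$. Finally $k_*v=h_*w$, since $g$ is a bijection.
\end{proof}

\section{Rectifiable partitions}

Theorem~\ref{thm:area} places no condition on the shape of~$U$. We can therefore
work with a weak notion of partition, whose existence is easy to prove.

\begin{dfn}
An \emph{$e$-chart} is an injective definable $\Cone$ map $F:U\to\Kb^n$ with
finite derivative, where $U\subseteq\Kb^e$ is open. An \emph{$e$-rectifiable
partition} of a definable set $A$ is a partition
\[
A=A_0\sqcup F_1(U_1)\sqcup\dots\sqcup F_r(U_r),
\]
with $\dim A_0<e$, together with the $e$-charts $F_i:U_i\to\Kb^n$.
\end{dfn}

\begin{rem}\label{rem:injective}
Let $W\subseteq K^e$ be open, and let $g:W\to K^e$ be definable and $\Cone$,
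with $\det\D g$ nowhere zero. Then $W$ can be split so that $g$ maps each piece
diffeomorphically onto an open set. Indeed, by the inverse function theorem the
fibres of $g$ are discrete, so they are finite and of bounded size. Partition
$W$ according to the position of a point in the lexicographic order of its
fibre.
\end{rem}

\begin{lem}\label{lem:partition}
Every definable $A\subseteq\Kb^n$ of dimension at most $e$ has an
$e$-rectifiable partition.
\end{lem}

\begin{proof}
We may assume that $A$ is a $\Cone$ cell of dimension~$e$. Then $A=G(W)$, where
$W\subseteq K^e$ is open and $G$ is an injective definable $\Cone$ map of
rank~$e$. Splitting~$W$, we may assume that one fixed $e\times e$ minor of $\D G$
is everywhere largest in absolute value. Let $g$ consist of the corresponding
$e$ components of~$G$. By Remark~\ref{rem:injective}, we may assume that $g$ is
a diffeomorphism onto an open set $U\subseteq\Kb^e$. By Cramer's rule, each
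entry of $\D G\,(\D g)^{-1}$ is zero or, up to sign, an $e\times e$ minor of
$\D G$ divided by $\det\D g$. These entries lie in $[-1,1]$, so
$F:=G\circ g^{-1}$ is an $e$-chart.
\end{proof}

\section{Hausdorff measure}

Let $e\le n$. For an $n\times e$ matrix $T$, put
$J(T):=J(T^t):=\sqrt{\det(T^tT)}$. By the Cauchy-Binet formula, $J(T)^2$ is the
sum of the squares of the $e\times e$ minors of~$T$. For a map $F$ whose
derivative has either of these two shapes, put $J_eF:=J(\D F)$.

\begin{dfn}\label{def:haus}
For a definable set $A\subseteq\Kb^n$ with an $e$-rectifiable partition as
above, let
\[
\Haus^e(A):=\sum_{i=1}^r\int_{U_i}J_eF_i.
\]
\end{dfn}

Independence of the partition needs no separate argument: it is part of
Theorem~\ref{thm:crofton}.

\begin{rem}
In \cite[\S5]{fv}, $\Haus^e(A)$ is defined by the same sum, with the further
requirement that each $F_i$ parametrize the graph of a function over an
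``$M$-cell''. After a splitting to make the $F_i$ of class $\Cone$, which does
not change the sum, such a partition is $e$-rectifiable in our sense. So
Theorem~\ref{thm:crofton} applies to it, and shows that the two definitions
agree.
\end{rem}

\section{Cauchy-Crofton formula}

Fix $e\le n$, and let
\[
\beta:=\frac{\Gamma(\frac{e+1}2)\,\Gamma(\frac{n-e+1}2)}
{\Gamma(\frac{n+1}2)\,\sqrt\pi}.
\]
Let $\AG$ be the Grassmannian of affine $(n-e)$-planes in~$K^n$. We regard it as
a closed submanifold of some $K^N$, semialgebraic without parameters; for
instance, a plane may be represented by the orthogonal projection onto its
direction and by its point nearest to~$0$. Then $\AG(\R)$ is the real affine
Grassmannian, a real plane being identified with the plane of $K^n$ that has the
same equations.

For $\rho\in O_n(\R)$, let $p_\rho$ be the linear map given by the first $e$
rows of~$\rho$, and let $\mathrm d\rho$ be the invariant probability measure
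on~$O_n(\R)$. The Haar measure $\nu$ on $\AG(\R)$, with its usual normalization,
is the image of $\mathrm d\rho\de y$ under $(\rho,y)\mapsto p_\rho^{-1}(y)$,
where $y\in\R^e$. The measure $\Leb^{\AG}$ of \cite[\S\S2.1,~6]{fv} is given on
definable sets $C\subseteq\AG\cap\Kb^N$ by
\[
\Leb^{\AG}(C)=\nu(\st C).
\]

\begin{thm}[Cauchy-Crofton formula]\label{thm:crofton}
Let $A\subseteq\Kb^n$ be definable, of dimension at most~$e$. For every
$e$-rectifiable partition of $A$ used in Definition~\ref{def:haus},
\[
\Haus^e(A)=\frac1\beta\int_{\AG}\#(A\cap E)\de\Leb^{\AG}(E).
\]
In particular, $\Haus^e(A)$ depends only on~$A$.
\end{thm}

We shall apply the area formula to each $p_\rho\circ F_i$ and average
over~$\rho$. The next lemma lets us restrict to real planes, and the one after
it, which is classical, computes the average.

\begin{lem}\label{lem:planes}
If $C\subseteq\AG\cap\Kb^N$ is definable, then $C(\R)$ is $\nu$-measurable and
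$\Leb^{\AG}(C)=\nu(C(\R))$.
\end{lem}

\begin{proof}
The set $\st C$ is closed, by saturation, and contains $C(\R)$. We must show
that the difference is negligible. The analogous statement holds for a definable
$X\subseteq\Kb^d$: with $P,Q$ as in Fact~\ref{fact:bo}, the set
$\st X\setminus X(\R)$ lies in $\st Q\setminus P(\R)$, which has volume less
than~$\epsilon$.

Now cover $\AG$ by the usual open patches, in which a plane is the graph of an
affine map over a coordinate subspace and has the coefficients of that map as
coordinates. These coordinates are continuous and semialgebraic without
parameters, so they commute with $\st$ near every real point of the patch.
Moreover, $\nu$ has a smooth density in them. It remains to apply the previous
paragraph, for each patch and each $M\in\N$, to the part of $C$ with coordinates
in $[-M,M]$.
\end{proof}

\begin{lem}\label{lem:average}
For every real $n\times e$ matrix $T$,
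\[
\int_{O_n(\R)}\abs{\det(p_\rho T)}\de\rho=\beta\,J(T).
\]
\end{lem}

\begin{proof}
Write $T=\sigma\binom S0$, with $\sigma\in O_n(\R)$ and $S$ square, so that
$\abs{\det S}=J(T)$. By invariance of $\mathrm d\rho$, the integral is
$c\,J(T)$, with $c$ independent of~$T$.

To find~$c$, let $T$ have independent standard Gaussian entries. Then $J(T)$ is
the product of the distances from each column to the span of the preceding ones.
These are distributed as the lengths of independent standard Gaussian vectors in
dimensions $n,\dots,n-e+1$. The mean length in dimension $j$ is
$\sqrt2\,\Gamma(\frac{j+1}2)/\Gamma(\frac j2)$, so $J(T)$ has mean
$a_n:=2^{e/2}\,\Gamma(\frac{n+1}2)/\Gamma(\frac{n-e+1}2)$. Each $p_\rho T$ is a
standard Gaussian $e\times e$ matrix. Taking means, $c=a_e/a_n=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crofton}]
The function $E\mapsto\#(A\cap E)$ takes finitely many values in
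$\N\cup\{\infty\}$, each on a definable set, and vanishes outside~$\Kb^N$. By
Lemma~\ref{lem:planes} and the definition of~$\nu$,
\[
\int_{\AG}\#(A\cap E)\de\Leb^{\AG}(E)=
\int_{O_n(\R)}\int_{\R^e}\#\bigl(A\cap p_\rho^{-1}(y)\bigr)\de y\de\rho,
\]
where points are still counted in~$K^n$. Fix~$\rho$. By \eqref{eq:dim}, for
generic $y$ the plane $p_\rho^{-1}(y)$ misses $A_0$ and meets $A$ in a finite
set, whose size is therefore $\sum_i\bigl((p_\rho\circ F_i)_*1\bigr)(y)$. By
Theorem~\ref{thm:area} and \eqref{eq:real}, the inner integral equals
\[
\sum_i\int_{U_i}\abs{\det(p_\rho\,\D F_i)}=
\sum_i\int_{U_i(\R)}\bigl|\det\bigl(p_\rho\,\st\D F_i(x)\bigr)\bigr|\de x.
\]
The entries of $\st\D F_i$ are measurable by Lemma~\ref{lem:fubini}, so the last
integrand is jointly measurable in $(\rho,x)$. Integrating first over~$\rho$ and
using Lemma~\ref{lem:average}, we obtain
\[
\beta\sum_i\int_{U_i(\R)}J\bigl(\st\D F_i(x)\bigr)\de x
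=\beta\sum_i\int_{U_i}J_eF_i=\beta\,\Haus^e(A).\qedhere
\]
\end{proof}

\section{Additivity and the co-area formula}

\begin{cor}\label{cor:additive}
On definable subsets of $\Kb^n$ of dimension at most~$e$, the function $\Haus^e$
is finite and finitely additive, and it vanishes on sets of dimension less
than~$e$. It is invariant under the maps $x\mapsto\sigma x+b$, with
$\sigma\in O_n(K)$ and $b\in\Kb^n$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:crofton}, any rectifiable partition may be used in
Definition~\ref{def:haus}. Partitions of disjoint sets combine to a partition of
their union, and a set of dimension less than $e$ needs no charts. If $F$ is a
chart, then $\sigma F+b$ is a chart with the same~$J_e$.
\end{proof}

\begin{thm}[Co-area formula]\label{thm:coarea}
Let $m\ge n$, let $A\subseteq\Kb^m$, and let $f:A\to\Kb^n$ be definable and
Lipschitz with a finite constant. Then
\[
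\int_AJ_nf=\int\Haus^{m-n}\bigl(f^{-1}(y)\bigr)\de\Leb^n(y).
\]
Both integrands are defined generically, and both are integrable.
\end{thm}

\begin{proof}
By \eqref{eq:dim} and Corollary~\ref{cor:additive}, the right-hand integrand is
defined generically, and we are free to split $A$ and to permute the variables.
So we may assume that $A$ is open, that $f$ is $\Cone$ with finite derivative,
and that $\D f=(P\;\,Q)$, where $\det P$ has constant sign and is everywhere an
$n\times n$ minor of largest absolute value.

Suppose $\det P=0$. Then $J_nf=0$. Also $\dim f(A)<n$: otherwise a definable
section of $f$ would be $\Cone$ on a nonempty open set, and by the chain rule
$\D f$ would have rank $n$ somewhere. So both sides vanish.

Suppose $\det P\ne0$. The map $h(x):=(f(x),x_{n+1},\dots,x_m)$ has finite
derivative, and $\det\D h=\det P$. By Remark~\ref{rem:injective}, we may assume
that it is a diffeomorphism onto an open set $V\subseteq\Kb^m$. By Cramer's
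rule, the entries of $B:=P^{-1}Q$ lie in $[-1,1]$. Hence
\[
w:=\sqrt{\det(I+B^tB)}=\sqrt{\det(I+BB^t)}
\]
is finite, and $\D f=P\,(I\;\,B)$ gives $J_nf=w\,\abs{\det\D h}$.

For each $y$, the map $F_y:=h^{-1}(y,\cdot)$ is a bijection from
$V_y:=\{z:(y,z)\in V\}$ onto $f^{-1}(y)$, with derivative
$\binom{-B}{I}\circ F_y$. So $F_y$ is an $(m-n)$-chart, and
$J_{m-n}F_y=w\circ F_y$. By Theorem~\ref{thm:area} and Lemma~\ref{lem:fubini},
\begin{align*}
\int_AJ_nf=\int_Vw\circ h^{-1}
&=\int\Bigl(\int_{V_y}J_{m-n}F_y\Bigr)\de\Leb^n(y)\\
&=\int\Haus^{m-n}\bigl(f^{-1}(y)\bigr)\de\Leb^n(y),
\end{align*}
and the same lemma gives the integrability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bp} Y.~Baisalov and B.~Poizat, \emph{Paires de structures o-minimales},
J. Symbolic Logic 63 (1998), 570--578.

\bibitem{bo} A.~Berarducci and M.~Otero, \emph{An additive measure in o-minimal
expansions of fields}, Q. J. Math. 55 (2004), 411--419.

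\bibitem{dries} L.~van den Dries, \emph{Tame topology and o-minimal structures},
LMS Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem{federer} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{fv} A.~Fornasiero and E.~Vasquez Rifo, \emph{Hausdorff measure on
o-minimal structures}, J. Symbolic Logic 77 (2012), 631--648. Section numbers
refer to arXiv:1011.1629.

\bibitem{hpp} E.~Hrushovski, Y.~Peterzil and A.~Pillay, \emph{Groups, measures,
and the NIP}, J. Amer. Math. Soc. 21 (2008), 563--596.

\bibitem{kurdyka} K.~Kurdyka, \emph{On a subanalytic stratification satisfying a
Whitney property with exponent~1}, in: Real algebraic geometry (Rennes, 1991),
Lecture Notes in Math. 1524, Springer, 1992, 316--322.

\bibitem{marikova} J.~Ma\v{r}\'ikov\'a, \emph{The structure on the real field
generated by the standard part map on an o-minimal expansion of a real closed
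field}, arXiv:0706.0182.

\bibitem{pawlucki} W.~Paw{\l}ucki, \emph{Lipschitz cell decomposition in
o-minimal structures.~I}, Illinois J. Math. 52 (2008), 1045--1063.

\bibitem{spivak} M.~Spivak, \emph{Calculus on manifolds}, Benjamin, 1965.

\bibitem{evr} E.~Vasquez Rifo, \emph{The Cauchy-Crofton formula and the Whitney
arc property for definable sets}, arXiv:0812.2735.

\end{thebibliography}

\end{document}
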